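# The Off-Shell Three-Boson Amplitude at Unitarity for Separable Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Separable pair potentials give a finite three-boson scattering amplitude without a three-body force. Numerical solutions have suggested a scaling law for its elastic part and a conjecture for other ratios of the two momenta. We derive the s-wave amplitude at unitarity in closed form, through first order in the range, for arbitrary ratios of the momenta and for negative, complex or positive energy. It depends on the potential only through the three-body parameter and the effective range. Away from the trimer poles, we prove that the remainder is $O((Q/\Lambda)^{2-\delta})$ for every $\delta>0$, where $Q$ is the largest low-energy scale and $\Lambda$ is the cutoff. The proof requires that no trimer lie exactly at threshold, which we establish for the step-function form factor. It follows that the proposed elastic law needs an additional constant term, that all rays of fixed momentum ratio have the same period, contrary to the conjecture, and that the amplitude has no zero-energy limit.

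## I. Introduction

When the scattering length $a$ of identical bosons diverges, pairwise forces generate a strong effective three-body interaction. Its best-known signature is the Efimov series of trimers, with wavenumbers $\kappa_*e^{-n\pi/s_0}$ and $s_0=1.00624$ [1,2]. In zero-range effective field theory (EFT), the three-body parameter $\kappa_*$ is supplied by a renormalized three-body force [3]. A finite-range pair potential fixes it without further input. Many-body applications also need the amplitude $A(E,p,k)$ for an atom and an interacting pair, with independent energy $E$ and spectator momenta $p$ and $k$.

Beckers, Tempere, Maki and Ahmed-Braun [4] derived the integral equation for this amplitude for a separable potential. They solved it numerically at unitarity for a step-function form factor. For $E\to0$ they recovered the known inelastic law and proposed an elastic one:

$$
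A(p,k\to0)\propto \frac{\cos[s_0\ln(p/\Lambda^*)]}{p},\qquad
A(p,p)\propto \frac{\cos[2s_0\ln(p/\Lambda^*)]}{p^2}. \tag{1}
$$

They conjectured that such a law holds on every ray of fixed $p/k$, with a period that varies from ray to ray. The effective range and a finite scattering length were left for later work.

The closest analytic results concern the zero-range equation or functions of one momentum. Danilov found the log-periodic asymptotics [5]. Minlos and Faddeev diagonalized the zero-range kernel [6], and the same substitution has been applied to narrow resonances [7] and to the inhomogeneous equation [8,9]. Chen and Zhang obtained the exact renormalization relation for a sharp spectator cutoff [10], and its form has been extended to general regulators [11]. In EFT, the large-momentum expansion of the half-off-shell amplitude is known [12,13], and the linear range correction to the unitary spectrum vanishes [14]. Mohr *et al.* analyzed the bound-state equation by combining low-, middle- and high-momentum solutions [15], an idea that we borrow.

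In this work we determine the fully off-shell amplitude of the finite-range problem. Its zero-range term follows from the methods of Refs. [6–9]. To our knowledge, the closed form of the off-shell range correction, the uniform error bound, the exclusion of a threshold trimer and the resulting corrected scaling laws are new.

Sections II and III set up the two- and three-body equations. Section IV gives the amplitude and its scaling laws, and Sec. V concludes. The proofs are in the appendices.

## II. Two-Body Scattering with Separable Potentials

We set $\hbar=m=\Lambda=1$ and restore $\Lambda$ in the main statements. The pair potential is proportional to $|\xi\rangle\langle\xi|$. We assume that the form factor $\xi(u)$ is real, of bounded variation and analytic in $u^2$ near $u=0$, with $\xi(0)=1$ and $|\xi(u)|\le C/(1+u^2)$. Step, Gaussian and Yamaguchi form factors all qualify.

At pair energy $-\gamma^2$, the $T$-matrix is $\tau|\xi\rangle\langle\xi|$ with

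$$
\tau^{-1}=2\pi^2\left[\frac1a-\gamma\,d(\gamma)\right],\qquad
d(\gamma)=\frac{2\gamma}{\pi}\int_0^\infty\frac{\xi(u)^2\,du}{u^2+\gamma^2}. \tag{2}
$$

Adding and subtracting $\xi(i\gamma)^2$ in the numerator shows that $d$ extends analytically to $\gamma=0$, where

$$
d(\gamma)=1-\frac{r_0\gamma}{2}+O(\gamma^2),\qquad
r_0=\frac4\pi\int_0^\infty\frac{1-\xi(u)^2}{u^2}\,du. \tag{3}
$$

Here $r_0$ is the effective range. For $|\arg\gamma|\le\pi/8$, $|d|$ is comparable to $1/(1+|\gamma|)$. The step form factor, equal to 1 for $u<1$ and 0 otherwise, has $d=(2/\pi)\operatorname{arccot}\gamma$ and $r_0=4/\pi$.

Reference [4] keeps the form factors in the exchange term but sets $d=1$. We call this the truncated model. Everything below also applies to it, with $r_0=0$.

## III. Three-Body Scattering with Separable Potentials

### A. Integral Equation

Write $E=-\kappa^2$ with $\operatorname{Re}\kappa\ge0$, and $\gamma_q=\sqrt{\kappa^2+3q^2/4}$. Positive energies are the boundary values $\kappa=-i\sqrt E+0$. Without the constant factor $8\pi/a$, the equation of Ref. [4], with $d$ restored, is

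$$
A(p,k)=H(p,k)+\frac2\pi\int_0^\infty dq\,\frac{q^2H(p,q)A(q,k)}{\gamma_qd(\gamma_q)-1/a},
$$

$$
H(p,q)=\int_{-1}^1dx\,\frac{\xi(|\mathbf q+\mathbf p/2|)\,\xi(|\mathbf p+\mathbf q/2|)}{p^2+q^2+pqx+\kappa^2}, \tag{4}
$$

where $x=\hat{\mathbf p}\cdot\hat{\mathbf q}$. Define

$$
b=\frac{4}{\sqrt3\,\pi},\qquad F=b\,pk\,A,\qquad K=b\,pq\,H,\qquad q=\frac{2\kappa}{\sqrt3}\sinh\alpha_q .
$$

At unitarity, Eq. (4) becomes

$$
F(p,k)=K(p,k)+\int K(p,q)F(q,k)\,d\mu(q),\qquad d\mu=\frac{d\alpha_q}{d(\gamma_q)}. \tag{5}
$$

Integrals run over $0<q<\infty$. We denote the integral operator by $\mathcal K$ and seek solutions for which $F-K$ is bounded.

### B. Zero-Range Kernel

For $\xi=1$ the kernel is [6,7]

$$
K_0(p,q)=L(\alpha_p-\alpha_q)-L(\alpha_p+\alpha_q),\qquad
L(x)=b\ln\frac{2\cosh x+1}{2\cosh x-1}. \tag{6}
$$

For $|\operatorname{Re}z|<1$, convolution with $L$ multiplies $e^{zx}$ by $\ell(z)$, where

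$$
\ell(z)=\frac{8\sin(\pi z/6)}{\sqrt3\,z\cos(\pi z/2)}.\qquad\text{We set}\quad t(z)=\frac{\ell(z)}{1-\ell(z)}. \tag{7}
$$

For $|\operatorname{Im}z|\ge2$ one has $|\ell(z)|\le1/|z|$. For real $s$,

$$
\operatorname{Re}\ell(\pm2+is)=-\frac{8}{\sqrt3}\,
\frac{\sqrt3\cosh(\pi s/6)+\frac s2\sinh(\pi s/6)}{(4+s^2)\cosh(\pi s/2)}<0 .
$$

By the argument principle, $1-\ell$ therefore has as many zeros as poles in $|\operatorname{Re}z|\le2$. Its poles there are $\pm1$, so its only zeros there are the Efimov roots $\pm is_0$. The residues of $t$ at these roots are $\pm ic$. We need the two constants

$$
c=\left[\frac1{s_0}+\frac\pi2\tanh\frac{\pi s_0}{2}-\frac\pi6\coth\frac{\pi s_0}{6}\right]^{-1}\approx0.739,\qquad
t(1+is_0)=t'+it''\approx-0.52+0.55\,i. \tag{8}
$$

### C. Zero-Energy Solution

A tilde marks quantities at $\kappa=0$, where $d\alpha_q$ becomes $dq/q$. The short-range physics enters through the homogeneous equation

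$$
\Phi(p)=\int\tilde K(p,q)\,\Phi(q)\,d\tilde\mu(q). \tag{9}
$$

A *threshold trimer* is a nonzero bounded solution that tends to zero as $p\to0$. Throughout, $0<\delta<1$ is arbitrary.

**Proposition 1.** If there is no threshold trimer, the bounded solutions of Eq. (9) are the multiples of one function $\Phi=\Phi_0+\Phi_1+O(p^{2-\delta})$, where

$$
\Phi_0=\sin\Theta_p,\qquad
\Phi_1=\frac{\sqrt3\,r_0p}{4}\left(t'\sin\Theta_p+t''\cos\Theta_p\right),\qquad
\Theta_p=s_0\ln\frac{\sqrt3\,p}{\kappa_*}. \tag{10}
$$

This defines $\kappa_*>0$ up to powers of $e^{\pi/s_0}$.

**Proposition 2.** The step form factor has no threshold trimer, either with the exact $d$ or in the truncated model.

These are proved in Appendices C and D.

## IV. The Three-Body Scattering Amplitude

### A. Closed Form

Let $\Gamma$ be the polygonal path from $+\infty-2i$ through $2-2i$ and $2+2i$ to $+\infty+2i$. For $\operatorname{Re}x>0$, and by continuity on the boundary, define the universal functions

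$$
R(x)=\int_\Gamma\frac{dz}{2\pi i}\,t(z)e^{-zx},\qquad
S(x)=\int_\Gamma\frac{dz}{2\pi i}\,t(z)\,t(z-1)\,e^{-(z-1/2)x}. \tag{11}
$$

For real $x$ the path can be straightened to $\operatorname{Re}z=2$. Set $\theta=s_0\ln(\kappa/\kappa_*)$, $\varepsilon=r_0\kappa/2$, and

$$
\varphi_\theta(\alpha)=\sin(s_0\alpha+\theta),\qquad
\psi_\theta(\alpha)=\varepsilon\left[t'\cosh\alpha\,\sin(s_0\alpha+\theta)+t''\sinh\alpha\,\cos(s_0\alpha+\theta)\right].
$$

For $p\ge k$, with $\alpha=\alpha_p$ and $\beta=\alpha_k$, define

$$
F_0=\frac{2c}{\sin\theta}\,\varphi_\theta(\alpha)\varphi_0(\beta)+R(\alpha-\beta)-R(\alpha+\beta), \tag{12}
$$

$$
\begin{aligned}
F_1={}&\frac{2c}{\sin\theta}\left[\psi_\theta(\alpha)\varphi_0(\beta)+\varphi_\theta(\alpha)\psi_0(\beta)\right]\\
&+\varepsilon\left[\cosh\frac{\alpha+\beta}{2}\,S(\alpha-\beta)-\cosh\frac{\alpha-\beta}{2}\,S(\alpha+\beta)\right].
\end{aligned}\tag{13}
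$$

Both are extended symmetrically to $p<k$. Finally, let

$$
Q=\max(p,k,|\kappa|),\qquad
\lambda(p,k)=1+\sum_\pm\ln^+\frac{Q^2}{|p^2+k^2\pm pk+\kappa^2|},
$$

where $\ln^+=\max(\ln,0)$. At negative energy $\lambda<2$. At positive energy $\lambda$ accounts for the logarithmic singularities of one-atom exchange.

**Theorem.** Suppose that there is no threshold trimer, as is the case for the step form factor. For all $\delta,\eta\in(0,1)$ there are constants $C,Q_0>0$ with the following property. If $\kappa\ne0$, $\operatorname{Re}\kappa\ge0$, $|\sin\theta|\ge\eta$ and $Q\le Q_0\Lambda$, then Eq. (5) has a unique solution, and

$$
\boxed{\ \left|F(p,k)-F_0(p,k)-F_1(p,k)\right|\le C\,\lambda(p,k)\left(\frac Q\Lambda\right)^{2-\delta}.\ } \tag{14}
$$

The proof is in Appendix E. No ordering of $p$, $k$ and $|\kappa|$ is assumed. The condition on $\theta$ only excludes neighborhoods of the Efimov poles. It holds automatically at positive energy, where $|\sin\theta|\ge\sinh(\pi s_0/2)>2$. In the truncated model $F_1=0$, so Eq. (12) alone has the accuracy (14).

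Two known results provide checks. The poles of $F_0$ lie at $\kappa=\kappa_*e^{-n\pi/s_0}$, and their residues factorize into the Minlos–Faddeev functions $\sin s_0\alpha$ [6]. The term $F_1$ has no double poles, in agreement with the absence of a linear range shift of the spectrum [14].

### B. Scaling Laws

For $q\gg|\kappa|$ we have $s_0\alpha_q=\Theta_q-\theta+O(|\kappa|^2/q^2)$. In the window $|\kappa|\ll k\le p\ll\Lambda$, with $x=\ln(p/k)$, the theorem therefore gives

$$
F=R(x)+2c\sin\Theta_p\left(\cot\theta\,\sin\Theta_k-\cos\Theta_k\right)+O\!\left(\frac{|\kappa|^2}{k^2}+\frac p\Lambda\right). \tag{15}
$$

*Inelastic scattering.* Since $R(x)=O(e^{-2x})$, the amplitude factorizes for $p\gg k$. This is the chessboard pattern seen in Ref. [4]. At fixed $k$ it gives the first law in Eq. (1), with $\Lambda^*=e^{\pi/(2s_0)}\kappa_*/\sqrt3$, in agreement with Ref. [10].

*Rays.* With the same error, Eq. (15) can be rewritten as

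$$
F\simeq B(x)-\frac{c}{\sin\theta}\cos(\Theta_p+\Theta_k-\theta),\qquad
B(x)=R(x)+\frac{c\cos(s_0x+\theta)}{\sin\theta}. \tag{16}
$$

On a ray, $x$ is constant and $\Theta_p+\Theta_k=2s_0\ln p+\text{const}$. Thus $p^2A$ is log-periodic on every ray, as conjectured in Ref. [4]. However, the period does not vary: it is $\pi/s_0$ in $\ln p$ on all rays. The inelastic cut has twice this period because it holds $k$ fixed instead of $p/k$.

*Elastic scattering.* Put $k=p$ and $\Omega=s_0\ln[3p^2/(\kappa\kappa_*)]$. Keeping $F_1$, we find

$$
\begin{aligned}
b\,p^2A(p,p)={}&R(0)+c\,\frac{\cos\theta-\cos\Omega}{\sin\theta}\\
&+\frac{\sqrt3\,r_0p}{4}\left[S(0)+2c\,\frac{t'(\cos\theta-\cos\Omega)+t''\sin\Omega}{\sin\theta}\right]
+O\!\left(\frac{|\kappa|^2}{p^2}+\Big(\frac p\Lambda\Big)^{2-\delta}\right).
\end{aligned}\tag{17}
$$

This proves the $p^{-2}$ decay and the doubled frequency in Eq. (1), and it fixes the strength and phase. It also shows that the pure cosine is incomplete. The constant $R(0)+c\cot\theta$ is of the same order, and at negative energy it vanishes at only one $\kappa$ per Efimov period.

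At negative energy, the extrema of the leading term are $R(0)+c\cot(\theta/2)$ and $R(0)-c\tan(\theta/2)$. They obey the parameter-free relation

$$
[F_{\max}-R(0)]\,[R(0)-F_{\min}]=c^2 . \tag{18}
$$

*Zero energy.* Equation (15) depends on $\kappa$ through $\cot\theta$, however small $\kappa$ is. At fixed small $p$ and $k$, away from the nodes of $\sin\Theta_p\sin\Theta_k$, the limit $E\to0$ therefore does not exist. The elastic law is specified only once an infrared scale is given.

### C. Finite Scattering Length

Let $\kappa>0$ and fix $y=1/(a\kappa)<1$, so that the energy lies below all continua. Fix also $\theta$, with $\sin\theta\ne0$, and let $\kappa/\Lambda\to0$. Suppose that the zero-range problem has no trimer at these values, in the sense specified in Appendix F.

Then Eqs. (15) and (16) remain valid with $\theta$ replaced by a real angle that depends only on $y$ and $\theta$. The error becomes $O(\kappa/k+\sqrt{p/\Lambda})$. In particular, the common period and Eq. (18) persist away from unitarity.

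## V. Conclusion

We have obtained the off-shell s-wave amplitude of three resonant bosons through first order in the range, with a remainder bound that is uniform in the ratios of all low-energy scales. The result completes the elastic law of Ref. [4] and settles its conjecture on rays. For the step potential it is unconditional. For other form factors, the absence of a threshold trimer remains a hypothesis.

The bound controls the absolute error of $pkA$, and we have not evaluated its constant. At second order in the range, EFT requires a further three-body parameter [12,16], so we do not expect a more accurate formula in terms of $\kappa_*$ and $r_0$ alone. Potentials of higher rank, and finite $a$ above threshold, are natural next cases.

## References

1. V. Efimov, Phys. Lett. B **33**, 563 (1970).
2. E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).
3. P. F. Bedaque, H.-W. Hammer, and U. van Kolck, Phys. Rev. Lett. **82**, 463 (1999).
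4. C. Beckers, J. Tempere, J. Maki, and D. Ahmed-Braun, arXiv:2602.24226.
5. G. S. Danilov, Sov. Phys. JETP **13**, 349 (1961).
6. R. A. Minlos and L. D. Faddeev, Sov. Phys. JETP **14**, 1315 (1962).
7. A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett. **100**, 140404 (2008).
8. A. Michelangeli, arXiv:2006.02426, Sec. 6.2.
9. V. F. Kharchenko, Ukr. J. Phys. **67**, 559 (2022).
10. L. Chen and P. Zhang, arXiv:2506.12531.
11. L. Chen, F. Wu, X. Lin, S. König, U. van Kolck, and P. Zhang, arXiv:2509.04746.
12. P. F. Bedaque, G. Rupak, H. W. Grießhammer, and H.-W. Hammer, Nucl. Phys. A **714**, 589 (2003).
13. C. Ji, D. R. Phillips, and L. Platter, arXiv:1106.3837.
14. L. Platter, C. Ji, and D. R. Phillips, Phys. Rev. A **79**, 022702 (2009).
15. R. F. Mohr, arXiv:nucl-th/0306086; R. F. Mohr, R. J. Furnstahl, H.-W. Hammer, R. J. Perry, and K. G. Wilson, Ann. Phys. **321**, 225 (2006).
16. C. Ji and D. R. Phillips, arXiv:1212.1845.
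17. M. G. Krein, Amer. Math. Soc. Transl. (2) **22**, 163 (1962).

## Appendix A: Bounds on the Kernels

We take $|\kappa|$ small and $\operatorname{Re}\kappa>0$. The notation $f\lesssim g$ means $|f|\le Cg$, with $C$ independent of $\kappa$ and of the momenta. We write $p_>$ and $p_<$ for the larger and smaller argument of a kernel, and

$$
\bar p=p+|\kappa|,\qquad \omega=\bar p_</\bar p_>,\qquad N=K-K_0 .
$$

Since $e^{\alpha_p}=(\sqrt3p/2+\gamma_p)/\kappa$ and $\operatorname{Re}\gamma_p>0$, the modulus $|e^{\alpha_p}|$ is comparable to $\bar p/|\kappa|$. Also $|\operatorname{Im}\alpha_p|<\pi/2$, and $\operatorname{Re}\alpha_p$ increases with $p$. Each $\gamma_q$ is either small or has a small argument, so $1/d(\gamma_q)\lesssim1+q$.

For $q>4|\kappa|$, $\lambda$ is bounded and $|d\alpha_q|$ is comparable to $dq/q$. For $q<4|\kappa|$, the measure has at worst an inverse square-root singularity, and $\lambda$ has logarithmic ones. By Hölder's inequality, any fixed product of factors $\lambda$ has a uniformly bounded integral there. We use this without further comment.

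For $p\ge q$,

$$
p^2+q^2\pm pq+\kappa^2=\frac{\kappa^2}{3}\left[2\cosh(\alpha_p-\alpha_q)\pm1\right]\left[2\cosh(\alpha_p+\alpha_q)\mp1\right].
$$

The two brackets are at most of order $1/\omega$ and $\bar p\bar q/|\kappa|^2$. The identity then shows that each is at least of order $e^{-\lambda}$ times its upper bound. Hence $L(\alpha_p\mp\alpha_q)\lesssim\lambda\omega$. We claim that

$$
K_0\lesssim\lambda\omega,\qquad K\lesssim\frac{\lambda\omega}{(1+p_>)^2},\qquad N\lesssim\frac{\lambda\,\bar p\bar q}{(1+p_>)^2}, \tag{A1}
$$

$$
|K-\tilde K|+|K_0-\tilde K_0|\lesssim\lambda\omega\,|\kappa|^2/\bar p_>^{\,2}. \tag{A2}
$$

For $p_>\ge4|\kappa|$ these bounds hold without $\lambda$ and without the bars, and in addition

$$
N-\tilde N\lesssim|\kappa|^2\,\frac{p_<}{p_>}\,(1+p_>)^{-2}. \tag{A3}
$$

Indeed, for $p_>\ge4|\kappa|$ the denominator of $H$ is comparable to $p_>^2$. At least one form factor has argument $\ge p_>/2$, and their product obeys $\xi\xi-1\lesssim\min(1,p_>^2)$. All the bounds follow directly.

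For $p_><4|\kappa|$, both $\xi\xi-1$ and its $x$-derivative are $O(p_>^2)$. Let $x_0\in[-1,1]$ minimize the modulus of the denominator, which is then at least $pq|x-x_0|$. Subtracting the value of the numerator at $x_0$ gives $N\lesssim p_>^2(1+|K_0|)$. This yields (A1) and (A2).

Next let $n(p)=2b[\xi(p)\xi(p/2)-1]/p$, so that $n\lesssim\min(p,1/p)$. For $q\le1$,

$$
\int_{4|\kappa|}^\infty|N(p,q)-q\,n(p)|\,\frac{dp}{p}\lesssim q\,\bar q^{\,1-\delta}. \tag{A4}
$$

To see this, note that the left side is at most $bq\iint|\Delta|\,dp\,dx$, where $\Delta$ is the change in $(\xi\xi-1)/(p^2+q^2+pqx+\kappa^2)$ on setting $q=\kappa=0$. For $p<4\bar q$, $\Delta$ is bounded. For larger $p$ within the region where $\xi$ is analytic, $\Delta\lesssim\bar q/p$. Beyond that region the arguments of $\xi$ move by at most $q$, so bounded variation gives an integral $O(\bar q)$. The total is $O(\bar q\ln(4/\bar q))$, which proves (A4).

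On $\Gamma$, both $t-\ell$ and $t(z)t(z-1)$ are $O(|z|^{-2})$. Replacing $t$ by $\ell$ in the definition of $R$ gives $L(x)-2be^{-x}$, where the subtraction comes from the pole at $z=1$. Therefore, for $p\ge q$ and $x=\alpha_p\mp\alpha_q$,

$$
R(x)\lesssim\lambda\omega^2,\qquad S(x)\lesssim e^{-\frac32\operatorname{Re}x}. \tag{A5}
$$

## Appendix B: Equations Satisfied by $F_0$ and $F_1$

Some integrands below behave as $q^{\pm is_0}dq/q$ at infinity. We write $\int^*$ for the integral with an upper cutoff, averaged over the logarithm of the cutoff as it tends to infinity. This agrees with the ordinary integral when that converges. With the same prescription at both ends of the real line, $L*e^{zx}=\ell(z)e^{zx}$ also holds for $z=\pm1\pm is_0$.

Let $w=r_0\gamma_q/2=\varepsilon\cosh\alpha_q$. We show that

$$
F_0=K_0+\int K_0F_0\,d\alpha_q,\qquad F_1=\int^*K_0\,(F_1+wF_0)\,d\alpha_q. \tag{B1}
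$$

Here $\theta$ may be treated as a free parameter. It suffices to take $\kappa>0$, because both sides, including the explicit oscillating tails, are analytic for $\operatorname{Re}\kappa>0$ at fixed $p$ and $k$.

Define $R$ and $S$ for all real $x$ by integrating along $\operatorname{Re}z=2$. With $x=\alpha-\beta$, put

$$
G(\alpha,\beta)=R(x)+\varepsilon\cosh\frac{\alpha+\beta}{2}\,S(x)\equiv G_0+G_1 .
$$

Moving the line to $\operatorname{Re}z=1/2$ and using $t=\ell(1+t)$ gives $R=L+L*R$.

The first-order equation $G_1=L*(G_1+wG_0)$, with convolution in $\alpha$, follows if $Y_\pm=e^{\pm x/2}S$ satisfy $Y_\pm=L*(Y_\pm+e^{\pm x}R)$. The functions $Y_\pm$ and $e^{\pm x}R$ are the integrals of $e^{-zx}$ against $t(z)t(z\pm1)$ and $t(z\pm1)$, respectively. The line is $\operatorname{Re}z=1/2$ for the upper sign and $\operatorname{Re}z=3/2$ for the lower sign. In the second case, move it to $1/2$ and collect the residues at $1\pm is_0$. Convolution now multiplies every exponential by $\ell(z)$, and the equation follows from $t=\ell(1+t)$.

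In the same way, $\varphi_\theta=L*\varphi_\theta$ and $\psi_\theta=L*(\psi_\theta+w\varphi_\theta)$. At zero energy,

$$
\Phi_0=\int\tilde K_0\Phi_0\frac{dq}{q},\qquad \Phi_1=\int^*\tilde K_0(\Phi_1+\tilde w\Phi_0)\frac{dq}{q}. \tag{B2}
$$

Since $t$ is even, reflecting the contours and collecting residues gives

$$
R(x)-R(-x)=2c\sin s_0x, \tag{B3}
$$

$$
S(x)-S(-x)=4c\left[t'\cosh\tfrac x2\,\sin s_0x+t''\sinh\tfrac x2\,\cos s_0x\right].
$$

Let $P(\alpha,\beta)$ be the sum of the terms proportional to $2c/\sin\theta$ in Eqs. (12) and (13). The addition formulas show that $G(\alpha,\beta)-G(\beta,\alpha)$ and $P(\beta,\alpha)-P(\alpha,\beta)$ both equal

$$
2c\sin s_0x+2c\varepsilon\left[t'(\cosh\alpha+\cosh\beta)\sin s_0x+t''(\sinh\alpha-\sinh\beta)\cos s_0x\right].
$$

Hence $P(\alpha,\beta)+G(\alpha,\beta)-G(\alpha,-\beta)$ is symmetric, and it equals $F_0+F_1$ for all $\alpha,\beta>0$. It is odd in $\beta$, and therefore also in $\alpha$. Folding the convolution equations onto $\alpha>0$ turns $L$ into $K_0$ and gives (B1).

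## Appendix C: Proof of Proposition 1

*Existence.* By (A1), the kernel $\tilde K/\tilde d$ differs from $\tilde K_0\mathbf 1_{p,q<1}$ by $O\big((p_</p_>)\min(p_>,1/p_>)\big)$. The difference is Hilbert–Schmidt on both spaces $L^2(p^{\pm1/2}dp/p)$. Up to a compact operator, $1-\tilde{\mathcal K}$ is thus the identity on $p>1$ and a Wiener–Hopf operator on $p<1$, with symbol $1-\ell(\mp\frac14+is)$.

By Krein's theorem [17], a Wiener–Hopf operator with integrable kernel and nonvanishing symbol is Fredholm, with index equal to minus the winding number of the symbol. Our two winding numbers are opposite, because $\ell$ is even. They differ by two, because two zeros lie between the lines. One index is therefore $+1$, and Eq. (9) has a nonzero real solution in one of the two spaces. The Cauchy–Schwarz inequality and iteration of Eq. (9) give $\Phi=O(p^{-1/4})$ at zero and $\Phi=O(p^{-2})$ at infinity.

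*Expansion.* Take any solution with these bounds, which includes every bounded solution, and set

$$
g=\Phi-\int\tilde K_0\Phi\frac{dq}{q}=\int\tilde N\Phi\,d\tilde\mu+\int\tilde K_0\left(\frac1{\tilde d}-1\right)\Phi\,\frac{dq}{q}. \tag{C1}
$$

Then $g\lesssim\min(p^{3/4},1/p)$. Fourier transforming $p^{1/2}\Phi$ in $\ln p$ gives $\Phi=g+\int R(\ln(p/q))\,g(q)\,dq/q$. By (B3),

$$
\Phi=\Phi_0+\mathcal Vg,\qquad \mathcal Vg=g+\int R\big(\ln(q/p)\big)\,g(q)\,\frac{dq}{q},
$$

where for now $\Phi_0$ is some combination of $p^{\pm is_0}$.

The function $R(x)$ is bounded on the real line and is $O(e^{-2x})$ for $x>0$. So $\mathcal V$ preserves the bound $O(p^\sigma)$ for $0<\sigma<2$, and $\mathcal Vp^z=[1+t(z)]p^z$ for $0<\operatorname{Re}z<2$. It follows that $\Phi$ is bounded. Equation (C1) then gives $g=O(p^{1-\delta})$, and hence $\Phi-\Phi_0=O(p^{1-\delta})$.

We insert this in (C1) once more. By (A4) at $\kappa=0$, the first integral is a multiple of $p$ plus $O(p^{2-\delta})$. In the second integral, use

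$$
(1/\tilde d-1)\Phi=\tilde w\Phi_0\mathbf 1_{q<1}+O(\min(q^{2-\delta},1)),
$$

together with $\tilde K_0=2bp/q+O(p^3/q^3)$ for $q>p$. Writing $\tilde w\Phi_0=\sum_{z=1\pm is_0}C_zp^z$, we obtain

$$
g=\sum_{z=1\pm is_0}\ell(z)\,C_z\,p^z+C'p+O(p^{2-\delta}).
$$

The constant $C'$ depends on the potential. It drops out because $t(1)=-1$, so that $\mathcal Vp=0$. Thus

$$
\Phi=\Phi_0+\sum_{z=1\pm is_0} t(z)\,C_z\,p^z+O(p^{2-\delta}). \tag{C2}
$$

Without a threshold trimer, $\Phi_0\ne0$, and normalizing gives Eq. (10). Equation (C2) also shows that a threshold trimer would be $O(p^{2-\delta})$.

*Uniqueness.* Suppose that a bounded solution $\Psi$ approaches $C_1\sin\Theta_p+C_2\cos\Theta_p$ as $p\to0$. Integrate $\Psi\tilde{\mathcal K}\Phi-\Phi\tilde{\mathcal K}\Psi=0$ over $p>p_0$. By the symmetry of $\tilde K$,

$$
\iint_{q<p_0<p}\tilde K(p,q)\,[\Psi(p)\Phi(q)-\Phi(p)\Psi(q)]\,d\tilde\mu(p)\,d\tilde\mu(q)=0 .
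$$

As $p_0\to0$, dominated convergence turns the left side into

$$
-C_2\int_0^\infty xL(x)\sin s_0x\,dx=-\frac{C_2}{2c}.
$$

Hence $C_2=0$. Then $\Psi-C_1\Phi$ tends to zero at $p=0$, so it vanishes identically. ∎

## Appendix D: Proof of Proposition 2

Let $\Phi$ be a threshold trimer, which we may take real. It vanishes for $p>2$, as the kernel does. By (C2), $f=\Phi/(p\tilde d)$ is $O(p^{1-\delta})$. Dividing Eq. (9) by $p$ and letting $p\to0$ gives

$$
\int_0^1f(q)\,\frac{dq}{q}=0. \tag{D1}
$$

Multiplying Eq. (9) by $f/p$, integrating and symmetrizing gives

$$
\int\tilde d\,f^2\frac{dp}{p}=b\iint W(p,q)f(p)f(q)\frac{dp\,dq}{pq},\qquad
W=\frac12\int_{-1}^{x_m}\frac{dx}{1+zx}. \tag{D2}
$$

In this appendix $z=pq/(p^2+q^2)\le\frac12$. For $p<q$, the limit $x_m$ is $(1-q^2-p^2/4)/(pq)$, clipped to $[-1,1]$.

The function $1/\operatorname{arccot}\gamma$ is convex, since its derivative is $\sin^2u/u^2$ with $u=\operatorname{arccot}\gamma$. As $1/\tilde d$ equals 1 at $p=0$ and 3 at $p=2$, we have $1/\tilde d\le1+p$ on $[0,2]$. This inequality also holds in the truncated model. The left side of (D2) is therefore at least

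$$
\|f\|^2\equiv\int\frac{f^2\,dp}{p(1+p)}=\|f_1\|^2+\|f_2\|^2,
$$

where $f_1$ and $f_2$ are the restrictions of $f$ to $p<1$ and $p>1$.

For $p,q<1$, write $W=1+(W_0-1)-W_1$, with $W_0=\operatorname{artanh}(z)/z$. The constant does not contribute, by (D1). The convolution kernel $W_0-1$ lies between 0 and $2z^2/5$, and $\int z^2\,d\ln(p/q)=\frac12$. Its contribution is thus at most $\frac15\int_0^1f^2dp/p\le\frac25\|f_1\|^2$.

We bound the remaining pieces by their Hilbert–Schmidt norms, computed with the measure $(1+p)(1+q)\,dp\,dq/(pq)$. For $p<\min(1,q)$, changing variables from $q$ to $x=x_m$ gives

$$
\frac{dp\,dq}{pq}=\frac{dp\,dx}{\sqrt{4-p^2(1-x^2)}}\le\frac{dp\,dx}{\sqrt3}.
$$

**Region $p<q<1$.** Here $x_m>-p/4$, and $\int_{x_m}^1x\,dx/(1+zx)\ge0$. For negative $x_m$, this integral is at least $\frac13-\frac1{28}$. Hence $0\le W_1\le(1-x_m)/2$. Counting both orderings of $p$ and $q$, the squared norm is at most

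$$
\frac{2}{\sqrt3}\int_0^12(1+p)\frac{(1+p/4)^3}{12}\,dp=\frac{1}{3\sqrt3}\left(\frac{369}{256}+\frac45\right)<0.66^2 .
$$

**Region $p<1<q<1+p/2$.** Here $x_m<-p/4$, so $W\le\ln(2+x_m)$. The function $\int_1^{2-p/4}\ln^2u\,du$ is convex in $p$. It is below 0.19 at $p=0$ and below 0.09 at $p=1$. The squared norm of this off-diagonal block is at most

$$
\frac1{\sqrt3}\int_0^1(1+p)\left(2+\frac p2\right)(0.19-0.1p)\,dp<0.262<0.52^2 .
$$

**Region $1<p<q<1+p/2$.** Here $W\le1+x_m\le2(1+p/2-q)/p^2$ and $(1+p)(1+q)\le4pq$. Counting both orderings, the squared norm is at most

$$
\frac{32}{3}\int_1^2\frac{(1-p/2)^3}{p^4}\,dp=\frac{32}{3}\left(\frac5{48}-\frac{\ln2}{8}\right)<0.44^2 .
$$

Since $1/b=\sqrt3\pi/4>1.36$, Eq. (D2) implies

$$
1.36\,\|f\|^2\le1.06\,\|f_1\|^2+2(0.52)\,\|f_1\|\|f_2\|+0.44\,\|f_2\|^2 .
$$

But $(1.36-1.06)(1.36-0.44)=0.276>0.52^2$, so $f=0$. ∎

## Appendix E: Derivation of Eq. (14)

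### 1. Uniform bound on the amplitude

We first show that, for small $|\kappa|$ with $|\sin\theta|\ge\eta$, every bounded $f\in L^1(|d\alpha|)$ satisfies

$$
\|f\|_\infty\lesssim\|g\|_\infty+\|g\|_1,\qquad g=(1-\mathcal K)f. \tag{E1}
$$

If not, there is a sequence with $\kappa\to0$, $\|f\|_\infty=1$ and $\|g\|_\infty+\|g\|_1\to0$. By (A1), $\mathcal Kf\lesssim1/(1+p)$, so the $L^1$ norm of $f$ on $p>1$ stays bounded.

Let $\mathcal K_0$ have the kernel $K_0\,d\alpha_q$. The kernel of $\mathcal K-\mathcal K_0$ is $\lesssim\lambda\omega\min(1,\bar p_>)$. Thus $(\mathcal K-\mathcal K_0)f$ is bounded in $L^1$ and is $\lesssim\min(1,\bar p^{1/2})$.

Let $\mathcal F_0$ have the kernel $F_0\,d\alpha_q$, with $\theta$ replaced by $\pi/2$. By (B1), symmetry and Fubini's theorem,

$$
f=(1+\mathcal F_0)\left[g+(\mathcal K-\mathcal K_0)f\right].
$$

By (A5), this $F_0$ differs from $2c\sin(s_0\alpha_p)\cos(s_0\alpha_q)$ by $O(\lambda)$ for $q<p$ and by $O(\lambda\omega^2)$ for $q>p$. Hence

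$$
f(p)=C_\kappa\sin s_0\alpha_p+O(\bar p^{1/2})+o(1) \tag{E2}
$$

uniformly in $p$, with $C_\kappa$ bounded.

Pass to a subsequence along which $C_\kappa\to C_\infty$, $\theta\to\theta_\infty$ modulo $2\pi$, and $f$ converges weak-* in $L^\infty$. For $p$ in compact subsets of $(0,\infty)$, the kernel of $\mathcal K$ converges uniformly in $L^1(dq)$ to that of $\tilde{\mathcal K}$, which is $L^1$-continuous in $p$. So $f$ converges locally uniformly to a bounded solution of Eq. (9).

By (E2), this limit approaches $C_\infty\sin(\Theta_p-\theta_\infty)$ at small $p$. Since $\sin\theta_\infty\ne0$, Proposition 1 forces both $C_\infty$ and the limit to vanish. Equation (E2) controls small $p$ and the decay of $\mathcal Kf$ controls large $p$. Therefore $\|f\|_\infty\to0$, a contradiction.

At fixed $\kappa$, $\mathcal K$ is compact on $L^\infty$, because its kernel is $L^1$-continuous in $p$ and decays. Bounded homogeneous solutions are integrable, so (E1) and the Fredholm alternative give a unique solution $F$. It is symmetric because $K$ is.

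We apply (E1) to $f=(F-K)(\cdot,k)$, whose source $\mathcal KK(\cdot,k)$ is $\lesssim\omega^{1/2}$. This bounds $F-K$ uniformly. Two iterations of Eq. (5) and symmetry then give

$$
F(p,q)\lesssim\lambda(p,q)\,(1+p_>)^{-2}. \tag{E3}
$$

### 2. Trial amplitude

Fix $k$ and put $h=4\bar k$, which we may take below $1/4$. By symmetry it suffices to prove Eq. (14) for $p\le k$, where $Q$ is comparable to $h$. Set

$$
J_0=\frac{2c\,\varphi_0(\beta)}{\sin\theta}=O(1),\qquad J_1=\frac{2c\,\psi_0(\beta)}{\sin\theta}=O(h),
$$

and $M_0=J_0\Phi_0$, $M_1=J_0\Phi_1+J_1\Phi_0$. With $\delta_k$ the unit point mass at $q=k$, define three functions of $q$ and three measures:

$$
\begin{aligned}
f_{\rm lo}&=(F_0+F_1)(q,k), & d\nu_{\rm lo}&=\delta_k+(f_{\rm lo}+wF_0)\,d\alpha_q,\\
f_{\rm mid}&=M_0+M_1, & d\nu_{\rm mid}&=(f_{\rm mid}+\tilde wM_0)\,dq/q,\\
f_{\rm hi}&=(J_0+J_1)\Phi, & d\nu_{\rm hi}&=f_{\rm hi}\,d\tilde\mu .
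\end{aligned}
$$

By (B1), (B2) and Eq. (9), they satisfy exactly

$$
f_{\rm lo}=\int^*K_0\,d\nu_{\rm lo},\qquad f_{\rm mid}=\int^*\tilde K_0\,d\nu_{\rm mid},\qquad f_{\rm hi}=\int\tilde K\,d\nu_{\rm hi}. \tag{E4}
$$

For $q<h$ we have $F_0\lesssim\lambda$, $M_0\lesssim1$ and $F_1,M_1\lesssim h$. For $q>h$, the bounds (A5) and $\alpha_q=\ln(\sqrt3q/\kappa)+O(|\kappa|^2/q^2)$ give

$$
F_0-M_0\lesssim h^2/q^2,\qquad F_1-M_1\lesssim h^2/q. \tag{E5}
$$

Consequently $\zeta=\nu_{\rm lo}-\nu_{\rm mid}$ obeys

$$
\int_0^hq\,|d\zeta|\lesssim h,\qquad d\zeta\lesssim h^2(q^{-2}+q^{-1})\frac{dq}{q}\quad(q>h). \tag{E6}
$$

Proposition 1 gives, for all $q$,

$$
f_{\rm hi}-f_{\rm mid}\lesssim q^{2-\delta}+hq,\qquad d(\nu_{\rm hi}-\nu_{\rm mid})\lesssim(q^{2-\delta}+hq)\frac{dq}{q}. \tag{E7}
$$

The trial amplitude is $f=f_{\rm lo}+f_{\rm hi}-f_{\rm mid}$, with $\nu=\nu_{\rm lo}+\nu_{\rm hi}-\nu_{\rm mid}$. Its two defects are

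$$
g=f-\int K\,d\nu,\qquad d\sigma=d\nu-\delta_k-f\,d\mu .
$$

Then $(1-\mathcal K)f=K(\cdot,k)+g+\int K\,d\sigma$. Inverting $1-\mathcal K$ gives the exact identity

$$
f(p)-F(p,k)=g(p)+\int F(p,q)\,g(q)\,d\mu(q)+\int F(p,q)\,d\sigma(q). \tag{E8}
$$

For $p\le k$, (E7) shows that $f-f_{\rm lo}\lesssim h^{2-\delta}$. It remains to bound the right side of (E8) by $\lambda h^{2-\delta}$.

### 3. A cancellation

Equation (E6) bounds the first moment of $\zeta$ only by $h$. In fact,

$$
\int_0^1q\,d\zeta\lesssim h^2. \tag{E9}
$$

This is why no parameter other than $r_0$ appears at first order. To prove it, evaluate (E4) at $p=1$:

$$
f_{\rm lo}(1)-f_{\rm mid}(1)=\int K_0(1,q)\,d\zeta+\int(K_0-\tilde K_0)(1,q)\,d\nu_{\rm mid}.
$$

The left side is $O(h^2)$ by (E5). So is the last integral, by (A2), and so is the part $q>1$ of the first integral, by (E6). For $q<1$ we have $K_0(1,q)=2bq+O(q\bar q^2)$, and $\int_0^1q\bar q^2|d\zeta|\lesssim h^2$. This proves (E9).

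### 4. The defect $g$

From (E4), $g=g_1+g_2$ with

$$
g_1=-\int^*N\,d\nu_{\rm lo}+\int^*\tilde N\,d\nu_{\rm mid},\qquad
g_2=\int(\tilde K-K)\,d(\nu_{\rm hi}-\nu_{\rm mid}).
$$

By (A2) and (E7), $g_2\lesssim|\kappa|^2(\bar p^{-\delta}+h/\bar p)$. Its supremum and its $L^1(|d\alpha|)$ norm are both $\lesssim h^{2-\delta}$.

The integrand of $g_1$ can also be written as $-N\,d\zeta-(N-\tilde N)\,d\nu_{\rm mid}$. For $p\le4h$, use the original form on $q<h$ and this second form on $q>h$. Then (A1), (A3) and (E6) give

$$
g_1\lesssim\lambda(p,k)\,\bar p\,h\qquad(p\le4h).
$$

For $p>4h$, use the second form throughout. The term with $N-\tilde N$ and the region $q>1$ are $O(h^2)$, so

$$
g_1=-n(p)\int_0^1q\,d\zeta-\int_0^1[N(p,q)-q\,n(p)]\,d\zeta+O(h^2).
$$

The first term is $O(h^2)$ by (E9). By (A4), the norm of the second in $L^1(dp/p)$ on $p>4h$ is $\lesssim\int_0^1q\bar q^{1-\delta}|d\zeta|\lesssim h^{2-\delta}$.

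By (E3), $F\,d\mu\lesssim\lambda|d\alpha_q|/(1+q)$. The two terms containing $g$ in (E8) are therefore $\lesssim\lambda h^2+h^{2-\delta}+h^2\ln(1/h)\lesssim\lambda h^{2-\delta}$.

### 5. The defect $\sigma$

Let $D_1=1-1/d$ and $D_2=1+w-1/d$. By Eq. (3) and Cauchy's estimate, $|D_j|+|\gamma D_j'|\lesssim|\gamma|^j$. Substitution gives

$$
d\sigma=(D_2F_0+D_1F_1)\,d\alpha_q-(\tilde D_2M_0+\tilde D_1M_1)\frac{dq}{q}+(f_{\rm hi}-f_{\rm mid})(d\tilde\mu-d\mu).
$$

On $q<h$, the first two terms are $\lesssim\lambda h\bar q\,|d\alpha_q|$ and $\lesssim h\,dq$. The third is $\lesssim(q^{2-\delta}+hq)(dq/q+|d\alpha_q|)$. Together they contribute $O(h^{2-\delta})$ to (E8).

On $q>h$, setting $\kappa=0$ changes $\gamma_q$ and $d\alpha_q$ by a relative amount $O(|\kappa|^2/q^2)$. With (E5), the first two terms therefore combine to $O(h^2)\,dq/q$. The third is

$$
\lesssim|\kappa|^2\,(q^{-\delta}+h/q)\,(1+q)\,\frac{dq}{q}.
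$$

With the weight $(1+q)^{-2}$ from (E3), these also contribute $O(h^{2-\delta})$.

This proves Eq. (14) for $\operatorname{Re}\kappa>0$, uniformly in $\arg\kappa$. The singularities of the kernel are uniformly integrable, so $\mathcal K$ is norm-continuous on $L^\infty$ up to $\operatorname{Re}\kappa=0$, $\kappa\ne0$. At fixed $|\kappa|$, (E3) bounds $(1-\mathcal K)^{-1}$ uniformly. Unique solvability and Eq. (14) thus extend to positive energies. ∎

## Appendix F: Finite Scattering Length

At finite $a$, the measure in Eq. (5) becomes $d\mu_a=(\sqrt3/2)\,dq/[\gamma_qd(\gamma_q)-1/a]$. The amplitude $F_a$ then satisfies

$$
F_a=F+\int F\,F_a\,(d\mu_a-d\mu).
$$

Let $v=y/(\cosh\alpha_q-y)\lesssim\kappa/\bar q$. Since $\gamma d(\gamma)$ increases and $y<1$, the difference $d\mu_a-d\mu$ equals $v[1+O(\bar q)]\,d\alpha_q$ for $q<1$ and $O(\kappa)\,dq$ for $q>1$.

The zero-range counterpart is $F^y=F_0+F_0vF^y$, where products denote integration over $\alpha_q$. The assumption of Sec. IV C is that $1-F_0v$ is invertible on bounded functions. Constants may now depend on $y$ and $\theta$.

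Use the norm $\sup_p|f(p)|(\kappa/\bar p)^{1/2}$. The operator $F_0v$ maps functions of finite norm to bounded functions, so $1-F_0v$ is invertible in this norm too. Equations (14) and (E3) give $F-F_0\lesssim\min(1,\bar p+\bar q)$. Together with the decay in (E3), this shows that the operators $F(d\mu_a-d\mu)$ and $F_0v$ differ in norm by $O(\kappa^{1/2})$. Hence $F_a$ exists for small $\kappa$, and one iteration shows that it is uniformly bounded. Moreover,

$$
(1-F_0v)(F_a-F^y)=F-F_0+[F(d\mu_a-d\mu)-F_0v]F_a\lesssim(\bar p+\bar k)^{1/2}.
$$

The right side has norm $O(\bar k^{1/2})$. Inverting and iterating once gives $F_a-F^y\lesssim Q^{1/2}$.

Finally, $F^y=F_0+F_0vF_0+F_0vF^yvF_0$. In the outer factors we use

$$
F_0(\alpha,\alpha')=\frac{2c}{\sin\theta}\,\varphi_\theta(\alpha)\varphi_0(\alpha')+O\big(\min(1,e^{-2(\alpha-\alpha')})\big)
$$

and $v\lesssim e^{-\alpha'}$. For $p\ge k\gg\kappa$ this gives

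$$
F^y=F_0+m\sin\Theta_p\sin\Theta_k+O(\kappa/k),
$$

with a real constant $m$ that depends only on $y$ and $\theta$. This is Eq. (15) with $\cot\theta$ replaced by $\cot\theta+m/(2c)$. ∎
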